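\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Almost conformal uniformization by square roots]
{Every curve is almost conformally uniformized by square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zariski asked whether every complex projective curve is dominated by a solvable covering of $\PP^1$, and expected a negative answer. We prove that the answer is positive, for every curve and with square roots alone, once an arbitrarily small quasiconformal distortion is allowed. Every curve $X$ has finite coverings that are arbitrarily close, in the Teichm\"uller metric, to towers of double covers of $\PP^1$. One fixed sequence of such towers serves for all $X$. As a consequence, the Bergman embeddings of $X$ of large degree are arbitrarily close to smooth algebraic curves parametrized by square roots. The question without distortion remains open.
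\end{abstract}

\maketitle

\section{Introduction}

The problem of solving an equation $f(x,y)=0$ by radicals in a parameter goes back to Enriques and Zariski. In the terminology of~\cite{ps}, a curve $X$ is {\it rationally uniformized by radicals} if it has a map to $\PP^1$ with solvable Galois group, and {\it algebraically uniformized by radicals} if some finite covering $X'$ of $X$ has such a map. Zariski showed in~\cite{zariski} that the first property fails for a curve of genus $g>6$ with general moduli. He then asked whether every curve might still have the second property, and judged this unlikely.

The first property is now well understood. For $g>6$ the curves that have it lie in a proper closed subvariety of $M_g$; see~\cite{gn} and the introduction of~\cite{prs}. So a general curve is not even a limit of such curves. Much less is known about the second. Pirola and Schlesinger~\cite{ps}, using a construction of Debarre and Fahlaoui~\cite{df}, found curves of genus $7$ that are algebraically but not rationally uniformized by radicals. Examples of genus $9$ are given in~\cite{prs}. All these curves have special moduli.

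\vspace{0.5cm}

In this paper we show that \emph{every} curve is algebraically uniformized by radicals up to an error as small as one wishes. Fix a hyperelliptic curve $C_0$ of genus at least $2$, for instance $y^2=x^5-x$. Let $C_{n+1}\ra C_n$ be the maximal unramified abelian covering of exponent $2$. Each $C_n$ is a Galois covering of $\PP^1$ whose group is a $2$-group, so its functions are expressed by nested square roots in $x$. Our main result, Theorem~\ref{main}, is the following.
\begin{quote}
{\it For every curve $X$, every $K>1$ and all large $n$, there are a finite covering $X'\ra X$ and a $K$-quasiconformal homeomorphism $C_n\ra X'$.}
\end{quote}
The distortion is bounded uniformly on all of $C_n$, and not merely on average. This allows us to deduce a statement about algebraic curves only, Theorem~\ref{projective}.
\begin{quote}
{\it Embed $X$ in projective space by an orthonormal basis of sections of the $k$th power of a positive line bundle. For every $\varepsilon>0$ and all large $k$, the image is within Hausdorff distance $\varepsilon$ of a smooth curve rationally uniformized by square roots.}
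\end{quote}

We do not settle Zariski's question. Consider the dilatations of all quasiconformal homeomorphisms from solvable coverings of $\PP^1$ to coverings of $X$. Zariski asks whether the value $1$ occurs, and we prove that the infimum is always $1$. Thus any obstruction to algebraic uniformization by radicals must be destroyed by arbitrarily small distortions of the coverings of $X$.

The closest earlier results concern coverings with arbitrary Galois groups. Kahn and Markovic~\cite{km} proved the Ehrenpreis conjecture: any two curves of genus at least $2$ have unramified coverings that are arbitrarily close in the Teichm\"uller metric. An effective version is in~\cite{luo}. That theorem does not provide solvable coverings. Ours requires a $2$-group on one side and, like Zariski's question, allows ramification on the other. We do not use~\cite{km}. Bogomolov and Tschinkel~\cite{bt} proved that over $\overline{\mathbb F}_p$, $p\geq5$, the unramified coverings of a hyperelliptic curve dominate all curves. They also observed that in characteristic zero their method reaches a dense set of curves. We use their construction in Section~\ref{five}. The Galois groups it produces inherit the composition factors of a map $X\ra\PP^1$, and the main work here is to remove these factors.

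The proof goes as follows. We may replace $X$ by an unramified Galois covering $Z$ of a hyperelliptic curve $X_0$. We look for a tower of double covers $Y\ra\PP^1$ and an almost conformal map $Y\ra X_0$ that lifts to $Z$. By a theorem of Gabai and Kazez, there is a holomorphic map from a hyperelliptic curve to $X_0$ that lifts to $Z$ outside some disjoint loops whose images are null-homotopic (Section~\ref{four}). Across these loops the lift jumps. Further double covers cannot in general remove all the jumps, but they can make them sparse (Section~\ref{two}). A single jump can be absorbed, with small distortion, in a long and very negatively curved collar (Section~\ref{three}). Such collars are created by branching over a fine net of points. Section~\ref{six} passes from almost conformal maps to algebraic curves, and Section~\ref{seven} assembles the proof.

\vspace{.2in}
\noindent{\bf Notation and terminology.}
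A curve is a compact connected Riemann surface, and a loop is a simple closed path. Coverings of curves may be branched. A \emph{$2$-covering} of a curve or of a graph is a connected finite covering whose monodromy group is a $2$-group. Composites, Galois closures and components of base changes of $2$-coverings are $2$-coverings. A curve is \emph{rationally uniformized by square roots} if it is a $2$-covering of $\PP^1$.

A map $Y\ra X$ is \emph{$K$-quasiregular} if it is a $K$-quasiconformal homeomorphism $Y\ra X'$ followed by a finite holomorphic covering $X'\ra X$. The constants $K$ multiply under composition. By Sto\"{\i}low factorization~\cite[Chapter 5]{aim}, a Lipschitz map is $K$-quasiregular if almost everywhere its differential has positive determinant and ratio of singular values at most $K$. We write $\HH$ for the hyperbolic plane of curvature $-1$.

\section{Bad edges and $2$-coverings of graphs}\label{two}

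Let $G$ be a finite group and $\Gamma$ a finite connected graph. A \emph{$G$-bundle} $P$ on $\Gamma$ consists of a simply transitive left $G$-set $P_v$ for each vertex $v$, and an equivariant bijection $t_e:P_v\ra P_{v'}$ for each oriented edge $e$ from $v$ to $v'$. Opposite edges are required to give inverse bijections. A \emph{marking} is a choice of $s(v)\in P_v$ for every $v$. The edge $e$ is \emph{good} if $t_e\,s(v)=s(v')$, and \emph{bad} otherwise. The \emph{$R$-ball} about a vertex is the union of the edge paths of length at most $R$ that start there.

Approximate coverings of a graph by the terms of a tower are studied in~\cite[\S8]{ae}. We need the following elementary local statement, in which the bound does not depend on $R$.

\begin{prop}\label{graph}
Let $q\geq\#G$ be a power of $2$. For every $G$-bundle $P$ on $\Gamma$ and every $R$, there are a $2$-covering $\Gamma'\ra\Gamma$ and a marking of the pull back of $P$ such that every $R$-ball of $\Gamma'$ contains fewer than $q$ bad edges.
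\end{prop}

\begin{proof}
Free groups are residually finite $2$-groups, so we may assume $\Gamma$ has girth greater than $2R$. Then the $R$-balls of $\Gamma$ are trees. In any covering, the $R$-balls about the vertices over a given vertex $v_0$ are disjoint copies of the $R$-ball about $v_0$. Fix a surjective map of sets $\ell:\ZZ/q\ra G$.

Suppose we have a $2$-covering $\Gamma'$ with a marking $s$. Define $a_e\in G$ by $t_e\,s(v)=a_e\,s(v')$. Let $j$ be a $\ZZ/q$-valued function on oriented edges that changes sign with the orientation and vanishes on good edges. It defines a $\ZZ/q$-covering $\Gamma''$ of $\Gamma'$, with an edge $(e,i)$ from $(v,i)$ to $(v',i+j(e))$ for each $i\in\ZZ/q$. Mark $\Gamma''$ by $s(v,i)=\ell(i)\,s(v)$. Then $(e,i)$ is good if and only if
\begin{equation}\label{good}
\ell(i)\,a_e=\ell(i+j(e)).
\end{equation}
In particular all lifts of a good edge are good. For a bad edge $e$ and any one prescribed $i$, we can choose $j(e)$ so that (\ref{good}) holds, because $\ell$ is onto.

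Let $T\subset\Gamma'$ be an $R$-ball with center $o$ over $v_0$ and with at least $q$ bad edges. Choose $q$ of them, $e_1,\dots,e_q$, oriented away from $o$ and listed by nondecreasing distance from $o$. Put $j=0$ on the other edges of $T$. The lift of $T$ through $(o,i)$ reaches the origin of $e_i$ on a sheet determined by $i$ and $j(e_1),\dots,j(e_{i-1})$. We may therefore choose $j(e_1),\dots,j(e_q)$ in turn so that, for each $i$, the copy of $e_i$ in this lift is good. Then every lift of $T$ has fewer bad edges than $T$.

Do this at once for all such balls over $v_0$, put $j=0$ elsewhere, and take a component of $\Gamma''$. After finitely many repetitions, every $R$-ball over $v_0$ has fewer than $q$ bad edges. This persists under further steps, since good edges lift to good edges. We conclude by treating the vertices $v_0$ of $\Gamma$ one after the other.
\end{proof}

\section{Deforming a map on a collar}\label{three}

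A \emph{$\delta$-collar} of length $L$ is a cylinder $A=S^1\times[0,L]$ with a smooth metric $dr^2+J(x,r)^2dx^2$ of curvature at most $-\delta^{-2}$, such that $\partial_0A=\{r=0\}$ is a geodesic. Thus $J_r(x,0)=0$ and $J_{rr}\geq\delta^{-2}J$, and $J$ increases with $r$. Setting $I=\int_0^rJ$, we have $J_r\geq\delta^{-2}I$, hence $JJ_r\geq\delta^{-2}II_r$. Integration gives
\begin{equation}\label{iso}
\int_0^rJ(x,\rho)\,d\rho\leq\delta\,J(x,r).
\end{equation}

The next proposition moves a map by a prescribed isometry along $\partial_0A$, while its differential is almost unchanged up to rotation. Along each ray $x=\mathrm{const}$ the new map copies the motion of the old one by parallel transport, as in the parallel coupling of Brownian motions, and drifts slowly back towards it. Inequality~(\ref{iso}) makes the error across the rays small.

\begin{prop}\label{collar}
Given $\Lambda,D,\eta>0$, there are $L,\delta>0$ with the following property. Let $A$ be a $\delta$-collar of length at least $L$ and $U:A\ra\HH$ a $\Lambda$-Lipschitz map. Let $\gamma$ be an orientation preserving isometry of $\HH$ such that $U(\partial_0A)$ and $\gamma U(\partial_0A)$ lie in one ball of radius $D$. Then there is a Lipschitz map $V:A\ra\HH$ such that:
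\begin{enumerate}
\item $V=\gamma U$ for $r=0$, and $V=U$ for $r\geq L$;
\item $d(U,V)\leq 2D+2\Lambda+2$ everywhere;
\item for almost every $z$ there is an orientation preserving isometry $\lambda_z:T_{U(z)}\HH\ra T_{V(z)}\HH$ with $\|dV_z-\lambda_z\,dU_z\|\leq\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume the length is exactly $L$. Suppose first that $U$ is smooth. The letter $C$ denotes constants that depend only on $\Lambda$ and $D$.

For $w\in T_u\HH$, let $\Pi_w$ be parallel transport along the geodesic from $u$ to $\exp_uw$. Let $B_w$ and $S_w$ be the symmetric operators on $T_u\HH$ that fix $w$ and multiply $w^\perp$ by $\cosh|w|$ and $\sinh|w|/|w|$ respectively. Put
$$\cA(w,\theta)=S_w^{-1}(e^{i\theta}-B_w).$$
This operator is smooth in $(w,\theta)$, is equivariant under rotations, and vanishes at $(0,0)$. Let $w$ be a section of $U^*T\HH$, let $\theta$ be a real function on $A$, and let $V=\exp_Uw$. The formula for Jacobi fields reads $dV=\Pi_w(B_w\,dU+S_w\nabla w)$. Hence
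\begin{equation}\label{beta}
dV-e^{i\theta}\Pi_w\,dU=\Pi_wS_w\,\beta,\qquad\mbox{where }\ \beta=\nabla w-\cA(w,\theta)\,dU.
\end{equation}
We will choose $w$ bounded and $\beta$ small.

Define a smooth function $\theta_\gamma:\HH\ra\mathbb R$ by requiring that $d\gamma_u$ be $e^{i\theta_\gamma(u)}$ times parallel transport from $u$ to $\gamma u$. Normalize it so that $|\theta_\gamma|\leq\pi$ at the center of the given ball. Since $\gamma$ moves the center by at most $2D$, compactness shows that $\theta_\gamma$ and its gradient are bounded by $C$ on the ball. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ for $r\leq0$ and to $0$ for $r\geq1$. Set
$$\theta(x,r)=\chi(r)\,\theta_\gamma(U(x,0)).$$
As $J$ increases with $r$, we have $|\theta|+\|d\theta\|\leq C$.

Let $0<\tau\leq1$, and define $w$ by the ordinary differential equation
\begin{equation}\label{ode}
\nabla_rw=\cA(w,\theta)\,\partial_rU-\tau w,\qquad \exp_{U(x,0)}w(x,0)=\gamma U(x,0).
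\end{equation}
Since $B_w$ and $S_w$ are symmetric and fix $w$, we have $\langle\cA(w,\theta)\xi,w\rangle=\langle(e^{i\theta}-1)\xi,w\rangle$. So $|w|$ grows at rate at most $2\Lambda$ for $r\leq1$, and $\partial_r|w|^2=-2\tau|w|^2$ for $r\geq1$. The solution therefore exists on all of $A$, is smooth, and satisfies
\begin{equation}\label{decay}
|w|\leq2D+2\Lambda,\qquad |w|\leq(2D+2\Lambda)\,e^{-\tau(r-1)}\ \mbox{ for }r\geq1 .
\end{equation}

By (\ref{ode}), $\beta(\partial_r)=-\tau w$. Consider the other component $b=\beta(\partial_x)$. It vanishes for $r=0$, by (\ref{beta}) and the definition of $\theta$. Differentiate $b=\nabla_xw-\cA\,\partial_xU$, and use (\ref{ode}) and $\nabla_r\partial_xU=\nabla_x\partial_rU$. The second derivatives of $U$ cancel, and we get
$$
\nabla_rb=(\nabla_x\cA)\,\partial_rU-(\nabla_r\cA)\,\partial_xU-\tau\nabla_xw+\mathcal R(\partial_rU,\partial_xU)w,
$$
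where $\mathcal R$ is the curvature tensor of $\HH$. By equivariance, the covariant derivative of $\cA(w,\theta)$ in a direction $\xi$ is at most $C(|\nabla_\xi w|+|\partial_\xi\theta|)$. Moreover $|\partial_xU|\leq\Lambda J$, $|\nabla_rw|\leq C$ and $|\nabla_xw|\leq|b|+CJ$. Thus
$$|\nabla_rb|\leq C(|b|+J).$$
Gronwall's inequality and (\ref{iso}) give $|b|\leq Ce^{CL}\delta J$. Since $|\partial_x|=J$,
$$\|\beta\|\leq C\tau+Ce^{CL}\delta .$$

Given $\tau$, use (\ref{decay}) to choose $L\geq2$ so that $|w|\leq\tau$ for $r\geq L-1$. Then choose $\delta$ so that $e^{CL}\delta\leq\tau$. Now $\|\beta\|\leq C\tau$. For $r\geq L-1$ we have $\theta=0$, so $\|\cA(w,\theta)\|\leq C\tau$ and $\|\nabla w\|\leq C\tau$ there. We may thus replace $w$ by $\chi(r-L+1)\,w$ and still have $\|\beta\|\leq C\tau$. For $\tau$ small enough, (\ref{beta}) shows that $V=\exp_Uw$ has the required properties, with $\lambda=e^{i\theta}\Pi_w$ and $d(U,V)\leq2D+2\Lambda$.

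If $U$ is only Lipschitz, mollify it to get smooth $(\Lambda+\frac12)$-Lipschitz maps $U_\nu$ converging uniformly to $U$. Apply the above with $\Lambda+\frac12$ and $D+\frac12$. The resulting $V_\nu$ are uniformly Lipschitz, so a subsequence converges uniformly to a map $V$ with the first two properties. The isometries $\lambda_\nu$ then converge uniformly to a family $\lambda$. In local coordinates $dV_\nu-\lambda_\nu dU_\nu$ converges to $dV-\lambda\,dU$ in the weak-$*$ topology of $L^\infty$, and this gives the third property.
\end{proof}

\section{The basic construction}\label{four}

We use the following case of the homotopy classification of maps of surfaces.

\begin{fact}[Gabai--Kazez {\cite[\S9]{gk}}]\label{gk}
Let $f:M\ra N$ and $f':M'\ra N$ be continuous maps of closed connected oriented surfaces, with $M$ and $M'$ of the same genus. Suppose $f$ and $f'$ have the same positive degree and are both surjective on fundamental groups. Then there is a homeomorphism $h:M\ra M'$ such that $f$ is homotopic to $f'\circ h$.
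\end{fact}

\begin{prop}\label{loops}
For every curve $X$ there are a covering $Z\ra X$, hyperelliptic curves $X_0$ and $Y_0$ of genus at least $2$, an unramified Galois covering $Z\ra X_0$, a holomorphic covering $f_0:Y_0\ra X_0$, and disjoint loops $c_1,\dots,c_k$ on $Y_0$ such that:
\begin{enumerate}
\item the restriction of $f_0$ to each $c_i$ is null-homotopic;
\item the restriction of $f_0$ to $Y_0\smallsetminus\bigcup c_i$ lifts to $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a simply branched map $t:X\ra\PP^1$, unramified over $0$ and $\infty$. Choose a polynomial $P$ of even degree at least $6$, with simple nonzero roots that include the branch points of $t$. Let $X_0$ be the curve $y^2=P(t)$. Let $Z$ be the compositum over $\PP^1$ of $X_0$ and the Galois closure of $X$. By Abhyankar's lemma $Z\ra X_0$ is an unramified Galois covering, say of degree $m$.

Let $Y_0$ be the curve $y^2=P(z^m)$, and let $f_0(z,y)=(z^m,y)$. This map has degree $m$ and is totally ramified over the four points $t=0,\infty$. It cannot factor through a nontrivial unramified covering, so it is surjective on fundamental groups. By Riemann--Hurwitz, $g(Y_0)=g(Z)+k$ with $k=2(m-1)$.

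Attach $k$ tubes to $Z$, obtaining a surface $M'$ with the genus of $Y_0$. Collapsing each tube to an arc maps $M'$ onto the union of $Z$ and $k$ arcs. Extend $Z\ra X_0$ over these arcs. The quotient $\pi_1(X_0)/\pi_1(Z)$ has order $m\leq k+1$, so we can do this in such a way that the resulting map $f':M'\ra X_0$ is surjective on fundamental groups. The map $f'$ has degree $m$, is constant on the middle loop of each tube, and lifts to $Z$ on the complement of these loops. Lifting is a homotopy invariant property. So we may take for $c_i$ the preimages of these loops under the homeomorphism of Fact~\ref{gk}.
\end{proof}

Give $X_0$ and $Z$ their hyperbolic metrics. On any covering of $X_0$ we write $g_0$ for the pulled back metric. It is conformal, with cone points at the ramification points. We now surround the preimages of the loops $c_i$ by collars. The conclusions of Proposition~\ref{loops} are not affected by an isotopy of the loops.

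\begin{prop}\label{metric}
After an isotopy of the loops $c_i$, there is a constant $\Lambda\geq1$ with the following property. For all $L,\delta>0$ there are a $2$-covering $Y_1\ra Y_0$, unramified over the $c_i$, and a metric $g$ on $Y_1$, Riemannian for a suitable smooth structure, such that:
\begin{enumerate}
\item $g$ and $g_0$ are $\Lambda$-bi-Lipschitz equivalent;
\item the curvature of $g$ is at most $-\delta^{-2}$;
\item every component of the preimage of $\bigcup c_i$ is a $g$-geodesic whose closed $L$-neighborhood is an embedded annulus, the union of two $\delta$-collars of length $L$.
\end{enumerate}
\end{prop}

\begin{proof}
A geodesic triangulation identifies the cone surface $(Y_0,g_0)$ with a piecewise flat surface by a bi-Lipschitz map. Make the loops polygonal, subdivide so that they lie in the $1$-skeleton, and cut each triangle into three quadrilaterals. Then thicken each $c_i$ to a single row of quadrilaterals, with $c_i$ as middle line. We obtain a decomposition of $Y_0$ into squares in which every vertex has valence at least $3$. The metric that makes these unit Euclidean squares is bi-Lipschitz equivalent to $g_0$.

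For $n$ odd, cut each square into $n^2$ equal small squares, and let $B$ be the set of their vertices. The valences lie in a finite set independent of $n$, and each $c_i$ is a union of middle lines of small squares. Let $Y'\ra Y_0$ be the covering defined by
$$\pi_1(Y_0\smallsetminus B)\ra H_1(Y_0\smallsetminus B,\ZZ/2).$$
It has ramification index $2$ at every point over $B$. So $Y'$ is tiled by small squares, with at least $6$ at each vertex.

Identify each small square with the regular hyperbolic quadrilateral of angle $2\pi/5$, by one fixed diffeomorphism that respects the symmetries of the square. This gives a hyperbolic metric on $Y'$ with cone points at the vertices. Near a vertex it has the form $d\rho^2+\alpha^2\sinh^2\!\rho\,d\phi^2$, with $\phi\in\mathbb R/2\pi\ZZ$ and $\alpha\geq6/5$.

We smooth the cone points as in~\cite{gt}. Take $\rho_0$ so small that the discs of radius $\rho_0$ about the vertices miss the middle lines. Since $1<\alpha\sinh\rho_0/\rho_0<\alpha\cosh\rho_0$, there is a smooth function $\psi$, with $\psi''>0$ on $(0,\rho_0]$, that equals $\sinh\rho$ near $0$ and $\alpha\sinh\rho$ near $\rho_0$. The metric $d\rho^2+\psi^2d\phi^2$ is smooth and has curvature $-\psi''/\psi<0$.

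Only finitely many local models occur. So the smoothed metric has curvature at most $-c$, with $c>0$ independent of $n$. Let $g$ be this metric with lengths divided by $n$. The first property holds with $\Lambda$ independent of $n$, and the second holds as soon as $cn^2\geq\delta^{-2}$. The preimages of the $c_i$ are simple closed geodesics.

It remains to embed their neighborhoods. Let $\kappa$ be one of them, and let $a\in\pi_1(Y')$ generate the stabilizer of a lift $\tilde\kappa$ to the universal covering. The group $\langle a\rangle$ is maximal cyclic, so it is the centralizer of $a$. The elements $h\notin\langle a\rangle$ with $d(h\tilde\kappa,\tilde\kappa)\leq2L$ form finitely many double cosets $\langle a\rangle h_j\langle a\rangle$.

Orientable surface groups are residually free~\cite{baumslag}, hence residually finite $2$-groups. Choose a finite $2$-group quotient of $\pi_1(Y')$ in which all the commutators $[h_j,a]$, for all $\kappa$, are nontrivial. Its kernel is normal and meets none of the double cosets. The corresponding unramified covering $Y_1\ra Y'$, with the pulled back metric, has all three properties.
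\end{proof}

\section{Bogomolov--Tschinkel's construction}\label{five}

This section reduces arbitrary $2$-coverings of $\PP^1$ to a single tower. We follow~\cite{bt}, where every point of an elliptic curve is a torsion point. Here the points of $2$-power order are dense, which is enough up to a small distortion.

Write $C\succ Y$ if, for every $K>1$, some unramified $2$-covering of $C$ has a $K$-quasiregular map to $Y$. Unramified coverings can be pulled back by continuous maps, so this relation is transitive.

\begin{lemma}\label{torsion}
Let $h:C\ra E$ be a covering of an elliptic curve whose ramification indices over the origin are all divisible by $e$. Let $Y\ra\PP^1$ be a $2$-covering whose ramification indices all divide $e$. Then $C\succ Y$.
\end{lemma}

\begin{proof}
Choose a covering $p:E\ra\PP^1$, and let $T\subset E$ be the preimage of the branch locus of $Y$. Given $K>1$, there are an integer $n$ and a $K$-quasiconformal diffeomorphism $\varphi$ of $E$ with $\varphi^{-1}(T)\subset E[2^n]$. Let $h':C'\ra E$ be a component of the base change of $h$ by multiplication by $2^n$. Then $C'$ is an unramified $2$-covering of $C$. The map $p\circ\varphi\circ h'$ is $K$-quasiregular, and its local degrees over the branch locus of $Y$ are divisible by $e$. By Abhyankar's lemma, a component of the normalized pull back of $Y$ by this map is an unramified $2$-covering of $C'$. Its projection to $Y$ is $K$-quasiregular.
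\end{proof}

\begin{prop}\label{universal}
If $C$ is hyperelliptic of genus at least $2$ and $Y$ is a $2$-covering of $\PP^1$, then $C\succ Y$.
\end{prop}

\begin{proof}
Write $C$ as $y^2=P(x)Q(x)$, where $PQ$ has simple nonzero roots, $\deg P=4$, and $\deg Q\geq2$ is even. The equations $v^2=P(x)$, $w^2=Q(x)$ define an unramified double covering of $C$. It is also a ramified double covering of the elliptic curve $E:v^2=P(x)$. Taking a branch point as origin, Lemma~\ref{torsion} with $e=2$ gives $C\succ H$ for every double covering $H$ of $\PP^1$.

Now let $e$ be a common multiple of the ramification indices of $Y$, and let $H$ be the curve $v^2=P(z^e)$. It covers $E$ with ramification index $e$ over a point with $x=0$. Hence $H\succ Y$, again by the lemma.
\end{proof}

\section{From quasiregular maps to projective curves}\label{six}

Let $\cL$ be a hermitian holomorphic line bundle on $X$ with positive curvature form $\omega$. For large $k$, an $L^2$-orthonormal basis of $H^0(X,\cL^k)$ defines the \emph{Bergman embedding} $\iota_k:X\ra\PP^{N_k}$. We give $\PP^{N_k}$ the Fubini--Study metric of diameter $\pi/2$. These embeddings do not shrink $X$: the distance between the images of two distinct points tends to $\pi/2$.

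The proof below is the standard correction of approximately holomorphic sections by a weighted $L^2$ estimate; compare~\cite{donaldson}.

\begin{prop}\label{dbar}
For every $\varepsilon>0$ there is $K>1$ with the following property. If a curve $Y$ has a $K$-quasiregular map to $X$, then for all large $k$ there is a holomorphic embedding $Y\ra\PP^{N_k}$ whose image is within Hausdorff distance $\varepsilon$ of $\iota_k(X)$.
\end{prop}

\begin{proof}
Fix a small $\mu>0$. If $K$ is close enough to $1$, there is a map $F=h\circ\varphi$ with $|\db F|\leq\mu|\partial F|$, where $h:X'\ra X$ is a holomorphic covering and $\varphi:Y\ra X'$ is a diffeomorphism that is conformal near the critical points of $F$. Indeed, a quasiconformal homeomorphism of curves can be replaced by a diffeomorphism at an arbitrarily small cost in dilatation. Near a given point, a $C^1$-small change makes it equal in local coordinates to its linear part $a(z+\nu\bar z)$. One then replaces $\nu$ by $\nu\zeta(|z|)$, where $\zeta$ increases from $0$ near the origin to $1$, with $r\zeta'(r)$ small.

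From now on $C$ denotes absolute constants, and $k$ is large in terms of $F$ and $\cL$. Let $\sigma$ be the orthonormal basis, viewed as a section of $\cL^k\otimes\mathbb C^{N_k+1}$. By the expansion of the Bergman function~\cite{zelditch}, we may rescale $\sigma$ by a constant so that $|\sigma|^2\ra1$ in $C^2$. The identity $i\partial\db|\sigma|^2=(|\nabla\sigma|^2-k|\sigma|^2)\omega$ then gives $|\nabla\sigma|\leq C\sqrt k$.

The pulled back connection makes $M=F^*\cL$ a holomorphic line bundle on $Y$. Its curvature $F^*\omega$ is positive except at the critical points of $F$. The support $T$ of $\db F$ misses these points. Choose a K\"ahler form $\omega_Y\geq F^*\omega$ that equals $F^*\omega$ near $T$ and has positive Gauss curvature at the critical points. Put $s=F^*\sigma$ and $\alpha=\db s$. Then $\alpha$ is supported in $T$, and $|\alpha|_{\omega_Y}\leq C\mu\sqrt k$.

The curvature $\Theta=kF^*\omega+\mathrm{Ric}(\omega_Y)$ of $M^k\otimes K_Y^{-1}$ satisfies $0<\Theta\leq2k\omega_Y$, and $\Theta\geq k\omega_Y/2$ on a fixed neighborhood of $T$. Regard sections of $M^k$ as $(1,0)$-forms with values in this bundle, and take $L^2$ norms using the K\"ahler metric $\Theta$. The Bochner--Kodaira inequality says $\|v\|\leq\|\db^*v\|$ for $(1,1)$-forms $v$. So we can solve $\db u=\alpha$ with $u=\db^*v$.

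Fix $y\in Y$ and let $\chi=\exp(-d_\Theta(y,\cdot)/4)$, so that $|d\chi|\leq\chi/4$. Then
$$\|\chi v\|\leq\|\db^*(\chi v)\|\leq\|\chi u\|+\tfrac14\|\chi v\|,$$
$$\|\chi u\|^2=\langle v,\db(\chi^2u)\rangle\leq\|\chi v\|\left(\|\chi\alpha\|+\tfrac12\|\chi u\|\right).$$
Together these give $\|\chi u\|\leq4\|\chi\alpha\|$. For $z\in T$ we have $d_\Theta(y,z)\geq\sqrt{k/2}\,\min(d_{\omega_Y}(y,z),c)$, with $c>0$ independent of $k$ and $y$. Therefore
$$\int_Y\chi^2|u|^2\omega_Y\leq\frac Ck\int_T\chi^2|\alpha|^2_{\omega_Y}\omega_Y\leq C\mu^2\int_T\chi^2\omega_Y\leq\frac{C\mu^2}{k}.$$

Let $\Delta$ be the $\omega_Y$-disc of radius $k^{-1/2}$ about $y$. On $\Delta$ we have $\chi\geq e^{-1}$. The curvature of $M^k$ lies between $0$ and $k\omega_Y$, so $M^k|_\Delta$ has a holomorphic frame with norm between $1/C$ and $C$. The Cauchy--Pompeiu formula, applied to vector valued functions, gives
$$|u(y)|^2\leq Ck\int_\Delta|u|^2\omega_Y+\frac Ck\sup|\alpha|_{\omega_Y}^2\leq C\mu^2.$$

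Since $|s|\ra1$, the holomorphic section $s-u$ defines a map $Y\ra\PP^{N_k}$ that is everywhere within $C\mu$ of $\iota_k\circ F$. For large $k$ the bundle $M^k$ is very ample and $N_k\geq3$, so a small perturbation of the sections makes this map an embedding. As $F$ is onto, it suffices to take $\mu$ small in terms of $\varepsilon$.
\end{proof}

\section{Conclusion}\label{seven}

\begin{prop}\label{exists}
For every curve $X$ and every $K>1$, there are a $2$-covering $Y\ra\PP^1$ and a $K$-quasiregular map $Y\ra X$.
\end{prop}

\begin{proof}
Take $Z$, $X_0$, $f_0:Y_0\ra X_0$ and the loops $c_i$ from Proposition~\ref{loops}, and $\Lambda$ from Proposition~\ref{metric}. It suffices to construct a $K$-quasiregular map to $Z$. Let $G$ be the Galois group of $Z\ra X_0$, let $q\geq\#G$ be a power of $2$, and let $p:\HH\ra Z$ be the universal covering.

\smallskip
{\it The constants.}
Choose $\eta>0$ with $\Lambda q\eta<1$ and
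\begin{equation}\label{eta}
\frac{1+\Lambda q\eta}{1-\Lambda q\eta}\leq K .
\end{equation}
The maps $f_0|_{c_i}$ lift to $\HH$. Let $D_0$ bound the diameters of the images of these lifts. Define recursively
$$E_j=2(D_j+\diam Z)+2(\Lambda+1)+2,\qquad D_{j+1}=D_j+2E_j.$$
Choose $L$ and $\delta$ that work in Proposition~\ref{collar} for each of the triples $(\Lambda+1,\,D_j+\diam Z,\,\eta)$ with $0\leq j<q$. Let $(Y_1,g)$ be given by Proposition~\ref{metric} for these $L$ and $\delta$.

\smallskip
{\it The curve $Y$.}
On any covering of $Y_0$, call the components of the preimage of $\bigcup c_i$ \emph{seams}. Let $\Gamma$ be the dual graph of the seams of $Y_1$. Its edges are the seams, and its vertices are the components of their complement. For a vertex $v$, let $P_v$ be the set of lifts to $Z$ of the map $Y_1\ra X_0$ on that component. It is nonempty by Proposition~\ref{loops}. Continuation across the seams makes $P$ a $G$-bundle on $\Gamma$.

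In the universal covering of $(Y_1,g)$, distinct lifts of seams are disjoint geodesics whose mutual distances have a positive lower bound. So there is an integer $R$ such that a geodesic segment of length at most $2L$ meets at most $R$ of them.

Apply Proposition~\ref{graph} with this $R$. The covering $\Gamma'\ra\Gamma$ determines an unramified $2$-covering $Y\ra Y_1$ with dual graph $\Gamma'$. Since $Y_0$ is hyperelliptic, $Y$ is a $2$-covering of $\PP^1$. Give $Y$ the metric $g$, and let $f:Y\ra X_0$ be the projection. The marking is a lift of $f$ to $Z$ on the complement of the \emph{bad seams}, those that correspond to bad edges.

The closed $L$-neighborhood of each seam of $Y$ is an embedded annulus. If the neighborhoods of two seams $\kappa$ and $\kappa'$ meet, then both edges lie in the $R$-ball about either end of the edge $\kappa$. So the neighborhood of a bad seam meets those of fewer than $q$ other bad seams. We can thus color the bad seams with the colors $1,\dots,q$ so that seams of the same color have disjoint $L$-neighborhoods.

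\smallskip
{\it Removing the jumps.}
We construct Lipschitz maps $u_j:Y\ra X_0$, for $0\leq j\leq q$, with the following properties.
\begin{itemize}
\item[(a)] The map $u_j$ has a lift $F_j$ to $Z$ on the complement of the bad seams of color greater than $j$.
\item[(b)] On each of these seams, $u_j$ lifts to a map to $\HH$ whose image has diameter at most $D_j$.
\item[(c)] At almost every point, $\|du_j-\lambda\,df\|\leq j\eta$ in the metric $g$, for some orientation preserving isometry $\lambda$ between the tangent planes of $X_0$.
\end{itemize}
We start with $u_0=f$. Suppose $u_j$ is given, with $j<q$. By (c) it is $(\Lambda+1)$-Lipschitz.

Let $\kappa$ be a bad seam of color $j+1$, and let $A$ be one of its two collars. Let $F^+$ and $F^-$ be the boundary values of $F_j$ on $\kappa$, from $A$ and from the other side. By (b), $u_j|_A$ has a lift $U:A\ra\HH$, which we choose with $p\circ U=F^+$ on $\kappa$.

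Fix $z\in\kappa$. There is a point of $\HH$ over $F^-(z)$ within distance $\diam Z$ of $U(z)$. It equals $\gamma U(z)$ for some $\gamma\in\pi_1(X_0)$. The maps $p\circ\gamma U$ and $F^-$ are lifts of $u_j|_\kappa$ that agree at $z$, so they agree on $\kappa$. Both $U(\kappa)$ and $\gamma U(\kappa)$ lie in the ball of radius $D_j+\diam Z$ about $U(z)$. Let $V:A\ra\HH$ be the map given by Proposition~\ref{collar}.

Do this for every bad seam of color $j+1$; the collars are disjoint. Define $u_{j+1}$ to be the projection of $V$ to $X_0$ on each chosen collar, and to be $u_j$ elsewhere. Since $\gamma\in\pi_1(X_0)$, the two definitions agree on both boundary components of each collar. So $u_{j+1}$ is Lipschitz, and (c) follows from the third part of Proposition~\ref{collar}.

A collar $A$ may meet bad seams of higher color. On each component of the complement in $A$ of the remaining bad seams, $F_j=b\circ p\circ U$ for a constant $b\in G$, and $b=1$ next to $\kappa$. Put $F_{j+1}=b\circ p\circ V$ there, and $F_{j+1}=F_j$ outside the chosen collars. Along $\kappa$ we have $p\circ V=p\circ\gamma U=F^-$. Hence $F_{j+1}$ extends continuously across $\kappa$, which proves (a).

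A bad seam $\kappa'$ of higher color is disjoint from the seams just treated, and $V=U$ on the outer boundary of each collar. So the geodesic homotopies from $U$ to $V$ give a homotopy from $u_j|_{\kappa'}$ to $u_{j+1}|_{\kappa'}$, with tracks of length at most $E_j$. Lifting it to $\HH$ proves (b).

\smallskip
After $q$ steps we have a Lipschitz map $F_q:Y\ra Z$ defined everywhere. Return to the conformal metric $g_0$, for which $df$ is an orientation preserving isometry away from the cone points. By (c), $dF_q$ is almost everywhere within $\Lambda q\eta$ of an orientation preserving isometry. By (\ref{eta}), $F_q$ is $K$-quasiregular.
\end{proof}

\begin{thm}\label{main}
Let $C_0$ be a hyperelliptic curve of genus at least $2$, and let $C_{n+1}\ra C_n$ be the maximal unramified abelian covering of exponent $2$. For every curve $X$, every $K>1$ and all large $n$, there are a finite covering $X'\ra X$ and a $K$-quasiconformal homeomorphism $C_n\ra X'$.
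\end{thm}

\begin{proof}
Proposition~\ref{exists} gives a $\sqrt K$-quasiregular map $Y\ra X$, with $Y$ a $2$-covering of $\PP^1$. Proposition~\ref{universal} gives a $\sqrt K$-quasiregular map $C'\ra Y$, with $C'$ an unramified $2$-covering of $C_0$. The Frattini series of a finite $2$-group terminates, so $C_n$ covers $C'$ for all large $n$. The composite $C_n\ra X$ is $K$-quasiregular.
\end{proof}

\begin{corollary}\label{group}
For every $K>1$, every curve has a finite covering that carries a finite $2$-group of $K$-quasiconformal homeomorphisms whose quotient is a sphere.
\end{corollary}

\begin{proof}
The subgroup $\pi_1(C_n)$ of $\pi_1(C_0)$ is characteristic, so $C_n\ra\PP^1$ is a Galois $2$-covering. Conjugate its group by a $\sqrt K$-quasiconformal homeomorphism $C_n\ra X'$.
\end{proof}

\begin{thm}\label{projective}
Let $X$ be a curve with a positive hermitian line bundle, and let $\varepsilon>0$. For all large $k$, the image $\iota_k(X)\subset\PP^{N_k}$ of the Bergman embedding is within Hausdorff distance $\varepsilon$ of a smooth algebraic curve that is rationally uniformized by square roots. This curve can be taken isomorphic to $C_n$, with $n$ independent of $k$.
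\end{thm}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{dbar}.
\end{proof}

\begin{remark}
One cannot take $K=1$ in Theorem~\ref{main}: by the theorem of de Franchis, the curves $C_n$ together dominate only countably many curves of genus at least $2$. Zariski's question is whether Corollary~\ref{group} holds with $K=1$ when all finite solvable groups are allowed. Our method does not decide this, because the degree of the covering it constructs is unbounded as $K$ tends to $1$.
\end{remark}

\end{document}
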